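\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bx}{{\mathbf x}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\def\t{\widetilde}

\title{Which Kahan discretizations can be repaired? The planar case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all planar quadratic vector fields whose Kahan discretization can be made integrable by changing its coefficients by $O(\epsilon^2)$, where $\epsilon$ is the stepsize. They are the fields that are integrated by elliptic functions or reduce birationally to a Riccati equation. They form ten families, and we give an explicit repair for each. Two of the new repairs preserve pencils of curves of degrees 5 and 6. A field outside the list has no integrable birational discretization of any degree, even if all its solutions are meromorphic.
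\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Kahan's method \cite{K} assigns to a quadratic vector field $X$, given by $\dot\bx=Q(\bx)+B\bx+\mathbf c$, the birational map $\bx\mapsto\t\bx$ defined by
\begin{equation}\label{Kahan}
(\t\bx-\bx)/\epsilon=Q(\bx,\t\bx)+\tfrac12B(\bx+\t\bx)+\mathbf c .
\end{equation}
Here $Q(\cdot,\cdot)$ is the polarization of $Q$. Beginning with \cite{HK}, many integrable systems were found to have an integrable Kahan map, see \cite{PPS}. In the plane this holds for cubic Hamiltonians \cite{CMOQ} and for fields with a quadratic integral \cite{CMOQ5}. It also holds for the reduced Nahm systems of \cite{HMM}. These are homogeneous and have an integral $\ell_1^{\gamma_1}\ell_2^{\gamma_2}\ell_3^{\gamma_3}$, with linear forms $\ell_i$ and $\gamma=(1,1,1)$, $(1,1,2)$ or $(1,2,3)$. Zander \cite{Z} computed the degree growth for all real $\gamma$.

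Lower order terms can destroy the integrability of the map while the differential equation stays integrable. Petrera, Suris and Zander \cite{PSZ} showed, in the class $(1,1,2)$, that a correction of the coefficients by $O(\epsilon^2)$ brings it back. Schmalian, Suris and Tumarkin \cite{SST} did the same for a one-parameter family in the class $(1,2,3)$, and asked for more examples and for an explanation. A three-dimensional example appeared in \cite{ASW}. More recently, Ma\~nosa and Pantazi \cite{MP} gave numerical evidence that the Kahan maps of three of the four quadratic isochronous centers are non-integrable. We know of no earlier criterion for the existence of a repair. The present paper gives one in dimension two.

We work over $\bbC$, and call a birational map \emph{integrable} if it has zero algebraic entropy. A \emph{repair} of $X$ is the Kahan map of a quadratic field $X_\epsilon=X+O(\epsilon^2)$, holomorphic and even in $\epsilon$, which is integrable for all small $\epsilon\ne0$. We allow $X_\epsilon=X$.

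More generally, a \emph{birational discretization} of $X$ is a family of birational maps $f_\epsilon=\mathrm{id}+\epsilon X+O(\epsilon^2)$ of any degree. Its components are required to be quotients of polynomials with coefficients holomorphic in $\epsilon$, the denominators being non-zero polynomials at $\epsilon=0$. It is integrable if $f_\epsilon$ is integrable for all small $\epsilon\neq0$.

We say that $X$ is of \emph{elliptic type} if it has a rational integral $h$ whose generic level curve has genus 1, and $X$ is holomorphic on the normalization of that curve. The generic solution then consists of elliptic functions. We say that $X$ is of \emph{Riccati type} if a birational change of variables brings it to the form
\[
\dot h=R(h),\qquad \dot u=R_2(h)u^2+R_1(h)u+R_0(h),
\]
with rational functions $R$, $R_i$.

\begin{theorem}\label{main}
For a planar quadratic vector field $X$ the following are equivalent:
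\begin{itemize}
\item[(a)] $X$ has a repair;
\item[(b)] $X$ has an integrable birational discretization;
\item[(c)] $X$ is of elliptic type or of Riccati type;
\item[(d)] up to an affine change of coordinates and a constant rescaling of time, $X$ belongs to one of the ten families
\end{itemize}
\begin{align}
&\dot x=H_y, && \dot y=-H_x,\qquad \deg H\le3; \tag{E1}\\
&\dot x=2xy, && \dot y=-2y^2+ax^2+2cx+b; \tag{E2}\\
&\dot x=4xy, && \dot y=-y^2+cx+b; \tag{E3}\\
&\dot u_i=u_i(\gamma_ju_k-\gamma_ku_j), && u_1+u_2+u_3=a,\quad \gamma=(1,2,3); \tag{E4}\\
&\dot x=-2x^2+2xy+c, && \dot y=-y^2+2xy; \tag{E5}\\[1ex]
&\dot x=P_1(x), && \dot y=P_2(x,y),\qquad \deg P_i\le2; \tag{R1}\\
&\dot x=x\ell_0+\ell_1, && \dot y=y\ell_0+\ell_2,\qquad \deg\ell_i\le1; \tag{R2}\\
&\dot x=x(c_1+ax+by), && \dot y=y(c_2-ax-by); \tag{R3}\\
&\dot x=y, && \dot y=2xy+a(y-x^2)+b; \tag{R4}\\
&\dot x=y-\tfrac12x^2, && \dot y=-2xy+ax+b. \tag{R5}
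\end{align}
In \textup{(E4)}, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.
\end{theorem}

Families (E2) and (E5) are those of \cite{PSZ} and \cite{SST}. In particular, the class $(1,2,3)$ contains exactly one more repairable family, namely (E4).

The differential equations in the list are not new. Their non-autonomous relatives occur in Bureau's classification of quadratic systems with the Painlev\'e property, as revised by Guillot \cite{Gu}, where (E3) and (E4) fall under systems IX.B(5) and XIV. We do not use that classification, and its answer is different: the Painlev\'e property does not guarantee a repair (Corollary \ref{cor}).

The implication (a)$\Rightarrow$(b) is trivial. In Sections \ref{sect 6} and \ref{sect 5} we repair (E4) and (E3), and in Section \ref{sect rest} the remaining families, which proves (d)$\Rightarrow$(a). Section \ref{sect limit} proves (b)$\Rightarrow$(c) by a continuous limit. Sections \ref{sect ell} and \ref{sect Ric} prove (c)$\Rightarrow$(d), and Section \ref{sect no} gives systems that cannot be repaired.

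Two standard facts will be used without comment. A birational map of the plane that preserves a pencil of curves has zero entropy \cite{DF}. The degrees of iterates can only drop when parameters are specialized, so it suffices to check integrability for generic parameters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Lotka--Volterra system with invariant curves of degree 6}\label{sect 6}

System (E4) has the integral $u_1u_2^2u_3^3$. Put
\[
\kappa=\frac{\epsilon a}2,\qquad q=\frac{1-\kappa}{1+\kappa},\qquad
\Gamma_1=1,\quad \Gamma_2=\frac{2}{1+\kappa^2},\quad \Gamma_3=\frac{3+\kappa^2}{1+3\kappa^2}.
\]

\begin{proposition}
The map
\begin{equation}\label{map6}
(\t u_i-u_i)/\epsilon=\tfrac12\Gamma_j(u_i\t u_k+\t u_iu_k)-\tfrac12\Gamma_k(u_i\t u_j+\t u_iu_j)
\end{equation}
of the plane $u_1+u_2+u_3=a$ is a repair of \textup{(E4)}. For $a\ne0$ it has the integral
\[
H_1=\frac{v_1v_2^2v_3^3}{m_1m_2m_3m_4\,C},\qquad v_i=\frac{u_i}{1+\kappa\Gamma_i},
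\]
where
\begin{align*}
m_1&=v_1+q^{-2}v_2+q^{-1}v_3, & m_2&=v_1+qv_2+qv_3,\\
m_3&=v_1+q^{-2}v_2+q^{-3}v_3, & m_4&=v_1+qv_2+q^{-1}v_3,
\end{align*}
\[
C=v_1^2+q^{-1}v_2^2+q^{-2}v_3^2+(q+q^{-2})v_1v_2+(q+q^{-3})v_1v_3+(q+q^{-4})v_2v_3 .
\]
\end{proposition}

\begin{proof}
Multiply \eqref{map6} by $\epsilon a$ and use $a=\sum u_i=\sum\t u_i$. The equations then say that the three expressions
\[
(1+\kappa\Gamma_k)\,\t u_iu_j-(1-\kappa\Gamma_k)\,u_i\t u_j
\]
coincide. Set $r_i=\t u_i/u_i$ and $\mu_i=(1-\kappa\Gamma_i)/(1+\kappa\Gamma_i)$. The condition becomes that $(r_i-\mu_kr_j)/v_k$ is independent of $k$. The linear forms
\[
L_i=v_k+\mu_kv_i+\mu_k\mu_iv_j
\]
satisfy $L_i-\mu_kL_j=(1-\mu_1\mu_2\mu_3)v_k$. Hence $r_i$ is proportional to $L_i$, and in homogeneous coordinates the map is
\[
F(v)=(v_1L_1,\;v_2L_2,\;v_3L_3).
\]
Our choice of $\Gamma_i$ gives $\mu_i=q^i$, so
\[
L_1=q^3v_1+q^4v_2+v_3,\quad L_2=v_1+qv_2+q^3v_3,\quad L_3=q^5v_1+v_2+q^2v_3 .
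\]
Expanding the quadratic forms on both sides, we find
\[
m_1\circ F=q^{-2}L_3m_2,\quad m_2\circ F=q^3L_2m_3,\quad m_3\circ F=q^{-2}L_3m_4,\quad m_4\circ F=q^3C .
\]
The line $L_k=0$ is contracted to the point $v_k=0$, $v_i/v_j=-1/\mu_j$. All three of these points lie on $C=0$. So $C\circ F$ is $L_1L_2L_3$ times a linear form, and evaluation at the three coordinate vectors gives
\[
C\circ F=q^{-2}L_1L_2L_3\,m_1 .
\]
Thus $F$ multiplies both the numerator and the denominator of $H_1$ by $L_1L_2^2L_3^3$.
\end{proof}

The choice of $\Gamma_i$ comes from singularity confinement. On the invariant line $v_k=0$ the map multiplies $v_i/v_j$ by $\mu_k$, and the indeterminacy point is $v_i/v_j=-\mu_i$. The singular orbit on this line is therefore confined exactly when $\mu_k^n=\mu_1\mu_2\mu_3$ for some $n\geq 1$. For $\mu_i=q^i$ this holds with $n=6,3,2$. For the unadjusted values $\Gamma_i=\gamma_i$ it holds only for countably many $\kappa$.

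Quadratic maps with an invariant cubic and prescribed singular orbits, such as this one and the next, were studied by Diller \cite{D}. Expressions of the same shape as $L_i$ occur in the $q$-Painlev\'e IV equation \cite{KNY}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A system with invariant curves of degree 5}\label{sect 5}

System (E3) has the integral $x(y^2-\frac13cx-b)^2$. Put
\[
\sigma=\frac2{1-2\epsilon^2b},\quad p=\sigma+1,\quad m=\sigma^2+\sigma-1,\quad n=pm+1=\sigma^2(\sigma+2).
\]

\begin{proposition}
The map
\begin{equation}\label{map5}
\left\{\begin{aligned}
(\t x-x)/\epsilon&=2(x\t y+\t xy),\\
(\t y-y)/\epsilon&=-\frac{y\t y}{1-\epsilon^2b}+\frac c2(1+2\epsilon^2b)(x+\t x)+b+\epsilon^2c^2(1+\epsilon^2b)\,x\t x
\end{aligned}\right.
\end{equation}
is a repair of \textup{(E3)}. For $c\neq0$ it has the integral $G^2/D$, where
\begin{align*}
G(u,v)&=u^2+v^2-(\sigma^2-2)uv-\nu(u+v),\qquad \nu=\sigma(\sigma+2)/p,\\
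D(u,v)&=(u-1)(v-1)(v+pu)(u+pv)(u+v-\sigma p),
\end{align*}
\[
u=\frac{\sigma(1+\xi+\eta)}{2\xi},\qquad v=\frac{\sigma(1+\xi-\eta)}{2\xi},\qquad \xi=\epsilon^2cx,\quad\eta=2\epsilon y .
\]
\end{proposition}

\begin{proof}
The first equation of \eqref{map5} says that $\t u=v$. Consider the bilinear relation
\[
m\,u\t v-u\t u-v\t v-p\,v\t u+\tfrac n2(v+\t u)=0 .
\]
After multiplication by $4\xi\t\xi/\sigma^2$ it reads
\[
\sigma(\sigma+2)(\t\eta-\eta)=(\sigma^2-4)(1+\xi)(1+\t\xi)-\sigma^2\eta\t\eta+\sigma(\sigma+2)(\xi+\t\xi+2\xi\t\xi),
\]
which is the second equation of \eqref{map5}. So the map is $(u,v)\mapsto(v,w)$, where
\begin{equation}\label{rec}
m\,uw-v(u+w)-pv^2+nv=0 .
\end{equation}
With $\Delta=mu-v$ we have $w=v(u+pv-n)/\Delta$, and hence
\begin{align*}
\Delta(w-1)&=(v-m)(u+pv), & \Delta(v+pw)&=\sigma(\sigma+2)\,v(u+v-\sigma p),\\
\Delta(w+pv)&=nv(u-1), & \Delta(v+w-\sigma p)&=\sigma(v-m)(v+pu).
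\end{align*}
Multiplying these identities gives
\[
D(v,w)=D(u,v)\,n^2v^2(v-m)^2/\Delta^4 .
\]
Relation \eqref{rec} can also be written as
\[
\big(u+w-(\sigma^2-2)v-\nu\big)(mu-v)=mG(u,v),
\]
and it is symmetric in $u$ and $w$. Therefore
\[
\frac{G(v,w)}{G(u,v)}=\frac{mw-v}{\Delta}=\frac{nv(v-m)}{\Delta^2},
\]
and $G^2/D$ is invariant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Repairs of the remaining systems}\label{sect rest}

Write $\delta=\epsilon/2$, $\bar x=(x+\t x)/2$ and $D_x=(\t x-x)/\epsilon$, and similarly for other quantities.

Three families are covered by known results. For (E1) the Kahan map itself has a rational integral \cite{CMOQ}. For (E2) with $a=1$, Theorem 2 of \cite{PSZ} gives an integral of the map
\begin{align*}
D_x&=x\t y+\t xy,\\
D_y&=-(2-\epsilon^2b)y\t y+\big(a-\epsilon^2c^2(2-\epsilon^2b)\big)x\t x+2c(1-\epsilon^2b)\bar x+b .
\end{align*}
The case of any $a\ne0$ follows by rescaling $x$ and $c$. For (E5), the main theorem of \cite{SST} gives an integral of the map
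\begin{align*}
D_x&=-(2-\epsilon^2c)x\t x+(1+\epsilon^2c)(x\t y+\t xy)-\epsilon^2c(2+\epsilon^2c)y\t y+c,\\
D_y&=-(1+\epsilon^2c)y\t y+x\t y+\t xy .
\end{align*}

\begin{proposition}
Each of the systems \textup{(R1)--(R5)} has a repair.
\end{proposition}

\begin{proof}
(R1). The Kahan map preserves the pencil of lines $x=\mathrm{const}$.

(R2). The field is the projectivization of a linear system $\dot\xi=A\xi$, with $\xi=(x,y,1)$. For every vector $p$, the projective linear map $(I-\delta A)^{-1}(I+\delta A)$ satisfies $\det\big(p,(I+\delta A)\xi,(I-\delta A)\t\xi\,\big)=0$, that is,
\[
\det\big((I-\delta^2\adj A)p,\xi,\t\xi\,\big)+\delta\big(\det(p,A\xi,\t\xi\,)+\det(p,A\t\xi,\xi)\big)=0 .
\]
Take $p=(I-\delta^2\adj A)^{-1}e_j$ for $j=1,2$. The first term becomes $y-\t y$ or $\t x-x$, and the second is symmetric. So these are the Kahan equations of an even perturbation of $X$, and they define a map of degree 1.

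(R3). Take
\begin{align*}
D_x&=c_1\bar x+a(1+\delta^2c_1c_2)x\t x+\tfrac b2(1-\delta^2c_1^2)(x\t y+\t xy),\\
D_y&=c_2\bar y-\tfrac a2(1-\delta^2c_2^2)(x\t y+\t xy)-b(1+\delta^2c_1c_2)y\t y .
\end{align*}
In terms of
\[
M=1+\delta a(1+\delta c_2)x+\delta b(1-\delta c_1)y,\qquad N=1-\delta a(1-\delta c_2)x-\delta b(1+\delta c_1)y,
\]
these equations read
\[
(1-\delta c_1)\,\t xN=(1+\delta c_1)\,x\t M,\qquad (1-\delta c_2)\,\t yM=(1+\delta c_2)\,y\t N .
\]
Their product shows that the map multiplies $xy/(MN)$ by a constant.

(R4). Take
\[
D_x=\bar y,\qquad D_y=x\t y+\t xy+a(\bar y-x\t x-\delta^2y\t y)+b .
\]
With $u=x-\delta y$ and $v=x+\delta y$, the first equation is $\t u=v$. For $h=y-uv$ we therefore have $h=y-u\t u$ and $\t h=\t y-v\t v$. The second equation becomes $D_h=a\bar h+b$, so the pencil $h=\mathrm{const}$ is preserved.

(R5). Put $A_\pm=3+\epsilon^2a\pm\frac12\epsilon^3b$ and consider the linear recurrence
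\[
\psi_{n+2}=A_+\psi_{n+1}-A_-\psi_n+\psi_{n-1}.
\]
The ratios $U=\psi_{n-1}/\psi_n$ and $V=\psi_{n+2}/\psi_{n+1}$ are birational coordinates on its projectivized phase space. They evolve by
\[
(U-A_-)\t U=V-A_+,\qquad (\t V-A_+)V=\t U-A_- .
\]
This map is birationally conjugate to a linear one, so it is integrable. Substitute $U=1-\epsilon x+\epsilon^2y$ and $V=1+\epsilon x+\epsilon^2y$. The sum and the difference of the two equations become
\begin{align*}
\big(1+\tfrac14\epsilon^2a\big)D_x+\tfrac18\epsilon^4b\,D_y&=\big(1+\tfrac12\epsilon^2a\big)\bar y-\tfrac12x\t x+\tfrac14\epsilon^2b\,\bar x-\tfrac12\epsilon^2y\t y,\\
\tfrac14\epsilon^2b\,D_x+\big(1+\tfrac12\epsilon^2a\big)D_y&=-(x\t y+\t xy)+a\bar x+b+\tfrac12\epsilon^2b\,\bar y .
\end{align*}
Solving for $D_x$ and $D_y$ gives a repair of (R5).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuous limit}\label{sect limit}

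In this section $X$ may be any non-zero rational vector field. The use of Hurwitz's theorem below is a variant of Painlev\'e's $\alpha$-method.

\begin{proposition}
If $X$ has an integrable birational discretization, then $X$ is of elliptic type or of Riccati type.
\end{proposition}

\begin{proof}
\emph{Step 1: an invariant pencil.} Let $\bbK$ be the field of convergent Puiseux series in $\epsilon$. It is algebraically closed and abstractly isomorphic to $\bbC$. Regard the family $f_\epsilon$ as a single map $f$ over $\bbK$. Its coefficients generate a countable field, and for all but countably many small $\epsilon$ evaluation embeds this field into $\bbC$. Hence $f$ is birational and has zero entropy. It has infinite order, because $f^n=\mathrm{id}+n\epsilon X+\dots$

By \cite[Theorem 0.2]{DF}, \cite{Gi} and \cite[Theorem A]{BD}, a plane birational map of infinite order and zero entropy is of one of two kinds. Either it preserves a pencil of rational curves, or it is conjugate to an automorphism of a relatively minimal rational elliptic surface that preserves the fibration and has infinite order on the Picard group.

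In the second case the action on the base has finite order. We recall the reason. Otherwise at most two fibres would have non-zero Euler number. These numbers add up to 12, and a fibre with Euler number $e$ has at least $e-1$ components. The components would then span a lattice of rank 9, which has finite index in the orthogonal complement of the canonical class $K$. A power of $f$ would act trivially on $K^\perp$. Since $K^2=0$, it would act trivially on the whole Picard group, a contradiction.

\emph{Step 2: the limit of the pencil.} All these objects are defined over the field of convergent Laurent series in some $s=\epsilon^{1/N}$. Choose a basis $A_s,B_s$ of the pencil that is holomorphic in $s$ and stays linearly independent at $s=0$. Put $h_s=A_s/B_s$, so that $h_0$ is non-constant. We shall use the following remark twice.

\smallskip
$(*)$ \emph{Suppose that $\phi_s\circ f=(a\phi_s+b)/(c\phi_s+d)$, where $\phi_s=\phi_0+O(s)$. Suppose that $a,b,c,d$ are power series in $s$, not all zero at $s=0$, with coefficients in a field over which $\phi_0$ is transcendental. Then $X(\phi_0)$ is a polynomial in $\phi_0$ of degree at most 2 over that field.}
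\smallskip

Indeed, at $s=0$ we must have $b=c=0$ and $a=d\neq0$. So $\big(b+(a-d)\phi_s-c\phi_s^2\big)/\epsilon$ tends to $d\,X(\phi_0)$. As $1,\phi_0,\phi_0^2$ are linearly independent, each of the three coefficients has a finite limit.

By $(*)$, $X(h_0)$ is a function of $h_0$. Write $h_0=r(h)$, where $r$ is rational and $h$ has irreducible generic level curves. Then $X(h)\in\bbC(h)$. In the case of an elliptic pencil, the action on the base has finite order and tends to the identity, so it is the identity. Then $h_s\circ f=h_s$ and $X(h)=0$.

Let $\Gamma$ be the normalization of a generic level curve of $h$, and let $\lambda_0$ be the value of $h_0$ on it. We may assume that $x$ is non-constant on $\Gamma$. Away from a finite set $Z\subset\Gamma$, the pair $(\lambda,x)=(h_s,x)$ is a local coordinate system for small $s$. Keeping $x$ fixed, we identify any relatively compact domain of $\Gamma\setminus Z$ with a domain on the curve $h_s=\lambda_0$, for small $s$. We enlarge $Z$ when necessary to avoid the poles of the functions used below.

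\emph{Step 3: rational pencils.} Here $\bbK(x,y)=\bbK(h_s,u_s)$ for some $u_s$, and $u_s\circ f$ is a M\"obius function of $u_s$ with coefficients in $\bbK(h_s)$. Expand $u_s$ in powers of $s$ at fixed $(\lambda,x)$. The coefficients are rational functions of $x,y$, because differentiation in $s$ at fixed $(h_s,x)$ is a rational operation. Let $u$ be the first coefficient that is not constant on the level curves of $h$.

Subtract the preceding terms and divide by a power of $s$. We obtain $\phi_s=u+O(s)$, an affine function of $u_s$ whose coefficients depend only on $(\lambda,s)$. For small $s\ne0$ it is injective on the normalization of $h_s=\lambda_0$. By Hurwitz's theorem, $u$ is injective on $\Gamma\setminus Z$. Hence $u$ has degree 1 on $\Gamma$, and $\bbC(x,y)=\bbC(h,u)$. Now apply $(*)$ to $\phi_s$, over the field of meromorphic germs in $\lambda$. It shows that $X(u)$ is a polynomial of degree at most 2 in $u$, so $X$ is of Riccati type.

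\emph{Step 4: elliptic pencils.} Let $\eta_s$ be the holomorphic differential on the curve $h_s=\lambda_0$. Scale it by a power of $s$ so that it has a non-zero limit $\eta_0$, which is a rational differential on $\Gamma$. The automorphism $f$ multiplies $\eta_s$ by a root of unity. This root equals 1, because $f$ tends to the identity. Dividing $f^*\eta_s-\eta_s=0$ by $\epsilon$ and passing to the limit shows that $\eta_0(X)$ is constant on $\Gamma$. The constant is non-zero, since $\Gamma$ is generic.

Suppose that $\eta_0$ has a zero. Its primitive is then non-injective on some simply connected domain $W$, relatively compact in $\Gamma\setminus Z$, which lies in a punctured neighborhood of that zero. The primitive of $\eta_s$ is injective on $W$, because the Abel map of a curve of genus 1 is injective. This contradicts Hurwitz's theorem.

So $\eta_0$ has no zeros, and $X$ is a non-zero holomorphic field on $\Gamma$. If $\Gamma$ has genus 1, then $X$ is of elliptic type. Otherwise $\Gamma$ is rational and $X$ is of Riccati type.
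\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadratic vector fields of elliptic type}\label{sect ell}

In this section and the next, $X$ is a quadratic field that satisfies (c) and is not equivalent to (R1) or (R2). Excluding (R2) means that $X$ has a simple pole along the line at infinity $L_\infty$. Excluding (R1) implies that $X$ does not have two parallel invariant lines.

By a \emph{divisor} we mean an irreducible curve on some blow-up of $\bbP^2$. It is \emph{horizontal} if $h$ is non-constant on it. For both types in (c), $X$ is holomorphic at the generic point of every horizontal divisor. In particular, $L_\infty$ is not horizontal.

\begin{lemma}
If $X$ is of elliptic type, then $h$ can be chosen to be a polynomial $H$ of degree $d\le6$.
\end{lemma}

\begin{proof}
Let $S\to\bbP^1$ be the relatively minimal model of the fibration. We use the following facts about rational elliptic surfaces, see \cite[Ch.~V]{BHPV}. There is at most one multiple fibre $nF_0$, lying over a point $b_0$; if there is none, let $F_0$ be any fibre and put $n=1$. There is a 2-form $\omega$ with divisor $-F_0$. The components of a non-multiple fibre have multiplicity at most 6.

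The 1-form $\iota_X\omega$ is a multiple of $dh$, and it has no zeros or poles on the generic fibre. So $\iota_X\omega=h^*\theta$ for a rational 1-form $\theta$ on $\bbP^1$. Put
\[
r_b=1+\ord_b\theta\quad(b\ne b_0),\qquad r_{b_0}=1+\ord_{b_0}\theta+1/n .
\]
Since $\deg\theta=-2$, we have $\sum_b(r_b-1)=-2+1/n$.

Let $D$ be a divisor of multiplicity $m_D$ in the fibre over $b$. Let $a_D\ge0$ be the order along $D$ of the Jacobian of the map to $S$, so that $a_D=0$ exactly when $D$ is a curve on $S$. Comparing orders in $\iota_X\omega=h^*\theta$ gives
\begin{equation}\label{ord}
\ord_DX=m_Dr_b-1-a_D .
\end{equation}
Normalize $h$ so that $L_\infty$ lies over $\infty$. Every other member of the pencil contains an affine curve, along which $X$ has no pole. Thus $r_b>0$ for $b\ne\infty$. This means $r_b\ge1$, or $r_b\ge1/n$ if $b=b_0$. The sum formula now gives $r_\infty\le0$.

By \eqref{ord}, the fibre over $\infty$ contains no affine curve. So $h$ is a polynomial, of degree $d=m_{L_\infty}$. For $D=L_\infty$, the left-hand side of \eqref{ord} is $-1$, which forces $r_\infty=0$ and $a_{L_\infty}=0$. As $r_\infty$ is an integer, this fibre is not multiple. Thus $L_\infty$ is a component of a non-multiple fibre of $S$, and $d\le6$.
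\end{proof}

Quadratic fields with a polynomial integral were classified in \cite{CGLPR}. With the bound $d\le 6$, a direct argument is short.

\begin{proposition}
If $X$ is of elliptic type, then it is equivalent to one of \textup{(E1)--(E5)}.
\end{proposition}

\begin{proof}
The zeros of $X$ are isolated. Otherwise its orbits would be those of an affine linear field, and such orbits are rational whenever they are algebraic. Hence, up to a constant factor,
\[
X=\rho^{-1}(H_y,-H_x),\qquad \rho=\gcd(H_x,H_y),\qquad \deg\rho=d-3 .
\]
Here $\rho=\prod g^{m_g-1}$, where $g$ runs over the irreducible components of the fibres of $H$ and $m_g$ is the multiplicity of $g$. If $d=3$, we have (E1). Let $d\ge4$.

\emph{Case 1: $\rho$ involves several fibres.} Different fibres are disjoint in $\bbC^2$, $\deg\rho\le3$, and parallel invariant lines are excluded. So $d=6$, and $\rho$ is the product of a line and an irreducible conic disjoint from it. In suitable affine coordinates $\rho=y(xy+c)$ with $c\neq0$.

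Then $H=(xy+c)^2C$ with a conic $C$, and $H$ is constant modulo $y^2$. This gives $C=\alpha(c-2xy)+\beta y^2$. We have $\alpha\beta\ne0$, since the generic fibre is irreducible. Therefore
\[
\dot x=-6\alpha x^2+4\beta xy+2\beta c,\qquad \dot y=6\alpha xy-2\beta y^2,
\]
which is (E5) in the coordinates $(3\alpha x,2\beta y)$.

\emph{Case 2: $\rho$ lies in the fibre $H=0$.} The reduced fibre has degree $d-\deg\rho=3$. The multiplicities of its components have no common factor, since the generic fibre is irreducible.

If the fibre consists of three lines with distinct multiplicities, then $H=\ell_1\ell_2^2\ell_3^3$ with pairwise non-parallel lines. Rescaling the $\ell_i$ so that their sum is constant gives (E4).

Otherwise $H=x^mC^{m'}$, with a possibly reducible conic $C$ and
\[
(m,m')\in\{(2,1),\,(3,1),\,(4,1),\,(1,2)\}.
\]
With $x=\xi^{m'}$, a level curve takes the form $C=\mathrm{const}\cdot\xi^{-m}$. It is not rational, so $C$ has degree 2 in $y$, and we may take $C=y^2+p(x)$. Then $\dot x=2m'xy$, and $dt$ is proportional to $d\xi/(\xi y)$. This differential must have no zeros.

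Near $\xi=0$ it behaves like $\xi^{m/2-1}d\xi$, which excludes $m=3$ and $m=4$. If $m'=2$ and $\deg p=2$, it behaves like $\xi^{-3}d\xi$ near $\xi=\infty$, where it therefore vanishes. The remaining integrals are $x^2(y^2+p)$ with $\deg p\le2$, and $x(y^2+p)^2$ with $\deg p\le1$. They give (E2) and (E3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadratic vector fields of Riccati type}\label{sect Ric}

We first locate the horizontal divisors at infinity. The next lemma is a geometric form of the Painlev\'e test, cf.\ \cite[Section 2.2]{Gu}. We write $\nu$ for the order along a divisor $D$. If $X$ is holomorphic along $D$, then $\nu(X\phi)\ge\nu(\phi)-1$ for all $\phi$, and $\nu(X\phi)\ge0$ whenever $\nu(\phi)\geq 0$.

\begin{lemma}\label{local}
Let $(z,w)$ be local coordinates centered at a point $P$. Suppose that $Y=zX$ is holomorphic, with $Y(z)=z(\mu+\dots)$. Assume that either $Y(P)\ne0$ or the linear part of $Y$ is not nilpotent. Let $D$ be a divisor over $P$ along which $X$ is holomorphic. Then:
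\begin{itemize}
\item $Y(P)=0$, and the eigenvalues of $Y$ are $\mu\ne0$ and $k\mu$, with a positive integer $k$;
\item $D$ is unique, and arises from $k$ successive blow-ups along a smooth curve transversal to $z=0$;
\item if $k=1$, the linear part of $Y$ is scalar.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\nu(Y\phi)\ge\nu(\phi)+\nu(z)-1$. So $Y$ preserves the maximal ideal $\mathfrak m$ of $P$, that is, $Y(P)=0$. The valuation $\nu$ is bounded on $\mathfrak m\setminus\mathfrak m^2$, since a smooth curve has multiplicity at most 1 at each of the centers that lead to $D$. If $\nu(z)\ge2$, then $\nu(Y^n\phi)\to\infty$, and the linear part of $Y$ would be nilpotent. Hence $\nu(z)=1$.

Subtract from $w$ a polynomial in $z$ so as to make $k=\nu(w)$ maximal. Then $w/z^k$ is non-constant on $D$. So $\nu$ is the monomial valuation with weights $(1,k)$, and $D$ arises from $k$ blow-ups along $w=0$. The function
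\[
X(w/z^k)=z^{-k-1}\big(Y(w)-kw\,Y(z)/z\big)
\]
is regular along $D$, which means that
\begin{equation}\label{res}
\nu\big(Y(w)-k\mu w\big)>k .
\end{equation}
This gives the assertions about the linear part. If we add to $w$ a polynomial in $z$ with lowest term $cz^j$, $j<k$, then $Y(w)-k\mu w$ acquires the lowest term $c(j-k)\mu z^j$. So \eqref{res} determines $w$ modulo $z^k$, and $D$ is unique.
\end{proof}

We call the ratio $k$ of the eigenvalues the \emph{exponent} of a singular point, whether or not it is an integer.

\begin{proposition}
If $X$ is of Riccati type, then it is equivalent to \textup{(R3)}, \textup{(R4)} or \textup{(R5)}.
\end{proposition}

\begin{proof}
Move a singular point of the foliation on $L_\infty$ to $[0:1:0]$. Then
\[
\dot x=a_1xy+a_0x^2+b_1y+b_0x+\mathrm{const},\qquad \dot y=e_2y^2+\dots
\]
In the coordinates $z=1/y$, $w=x/y$, the field $Y=zX$ has the linear part
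\[
Y(z)=-e_2z,\qquad Y(w)=(a_1-e_2)w+b_1z .
\]
This is not scalar, since $a_1=b_1=0$ would give (R1).

\emph{Case 1: no singular point on $L_\infty$ is nilpotent.} Let $C$ be a generic curve of the pencil. Let $D_i$, $i\in I$, be the horizontal divisors at infinity, and put $N_i=C\cdot D_i$ and $n=\sum N_i$. By Lemma \ref{local}, the $D_i$ lie over distinct points, with integer exponents $k_i\ge2$. The curve $C$ has degree $n$, and it has multiplicity $N_i$ at each of the $k_i$ centers that lead to $D_i$.

Let $m_j$ be the multiplicities of $C$ at the other base points. On the resolved surface $C^2=0$ and $K\cdot C=-2$. With $e=1$, this reads
\begin{equation}\label{count}
\sum k_iN_i^2+\sum m_j^2=en^2,\qquad \sum k_iN_i+\sum m_j=(e+2)n-2 .
\end{equation}
Moreover,
\begin{equation}\label{index}
\sum_{i\in I}1/k_i\le1/e .
\end{equation}
For $|I|\le2$ this is obvious. For $|I|=3$, the numbers $1/k_i$ are the residues of $Q_2\,dw/(wQ_2-Q_1)$, where $Q_j=Q_j(w,1)$ are the components of $Q$ in generic linear coordinates. These residues add up to 1.

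By \eqref{count}, \eqref{index} and the Cauchy--Schwarz inequality,
\[
n^2\le\Big(\sum 1/k_i\Big)\Big(\sum k_iN_i^2\Big)\le n^2 .
\]
So equality holds throughout. There are no other base points, and
\begin{equation}\label{equal}
k_iN_i=en,\qquad (e+2-e|I|)\,n=2 .
\end{equation}
Since $k_i\ge2$, we get $|I|=n=2$ and $k_1=k_2=2$. The pencil consists of the conics with two given asymptotes, so we may take $h=xy$. The polynomial $X(h)$ has degree at most 3, is a function of $h$, and vanishes at the origin. Hence $X(xy)=\mathrm{const}\cdot xy$, which is (R3).

\smallskip
It remains to treat a nilpotent point. There $a_1=e_2=0$ and $b_1\ne0$. After an affine change of $y$,
\[
\dot x=y+\kappa_1x^2,\qquad \dot y=2\kappa_2xy+\dots
\]
The pair $(x,p)$ with $p=\dot x$ is a system of polynomial coordinates on $\bbC^2$, and
\begin{equation}\label{Lienard}
\dot p=\big(2(\kappa_1+\kappa_2)x+\beta\big)p-2\kappa_1\kappa_2x^3+c_2x^2+c_1x+c_0 .
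\end{equation}
Along a horizontal divisor, $\nu(x)\ge0$ implies $\nu(p)\ge0$. So along each horizontal divisor at infinity,
\begin{equation}\label{val}
\nu(x)\le-1,\qquad \nu(p)\ge\nu(x)-1\ge2\nu(x).
\end{equation}

\emph{Case 2: $(\kappa_1,\kappa_2)\ne(0,0)$.} Put $z=1/x$ and $w=p/x^2$. The charts $(x,p)$ and $(z,w)$ cover the Hirzebruch surface $\mathbb F_2$ minus its negative section. By \eqref{val}, $C$ misses that section, and all horizontal divisors at infinity lie over $z=0$. The field $Y=zX$ is
\[
Y(z)=-wz,\qquad Y(w)=-2(w-\kappa_1)(w-\kappa_2)+(c_2+\beta w)z+c_1z^2+c_0z^3 .
\]
Its singular points on $z=0$ are $w=\kappa_i$, and they are not nilpotent, so Lemma \ref{local} applies. Their exponents are $k_i=2-2\kappa_j/\kappa_i$, where $\{i,j\}=\{1,2\}$. For $\kappa_1\ne\kappa_2$ they satisfy $1/k_1+1/k_2=1/2$. The curve $C$ meets a fibre of $\mathbb F_2$ in $n=\sum N_i$ points. On $\mathbb F_2$ it therefore has $C^2=2n^2$ and $-K\cdot C=4n$, and \eqref{count} holds with $e=2$.

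Suppose first that $k_i\ge2$ for all $i\in I$. Then \eqref{index} holds, and \eqref{equal} gives $|I|=n=1$ and $k_i=2$. Thus $\kappa_j=0$, and the pencil is given by $h=p-\kappa_ix^2-\alpha x$ with a constant $\alpha$. If $i=1$, then $h$ is affine in $x,y$, and we have the excluded case (R1). So $i=2$ and $p=y$. After scaling and shifting $x$, we have $\dot x=y$ and $h=y-x^2$. The polynomial $X(h)$ is a function of $h$ and has degree at most 2. So it equals $ah+b$, which is (R4).

Suppose now that $k_i=1$ for some $i\in I$. Scale $x$ so that $\kappa_i=-1$ and $\kappa_j=-1/2$. The linear part at $w=\kappa_i$ is scalar, so $c_2=\beta$. A shift of $x$ removes both coefficients, and \eqref{Lienard} becomes
\[
\ddot x+3x\dot x+x^3=ax+b .
\]
If $\kappa_1=-1$, then $y=\dot x+x^2$, and we have the excluded case (R2). If $\kappa_1=-1/2$, then $y=\dot x+x^2/2$, and we have (R5).

\emph{Case 3: $\kappa_1=\kappa_2=0$.} Here $c_2\ne0$, since $X$ is not affine linear. Let $D$ be a horizontal divisor at infinity. If $X$ were tangent to $D$, then $\nu(p)$ and $\nu(\dot p)$ would be at least $\nu(x)$. This contradicts \eqref{Lienard}, because $\nu(c_2x^2)<\nu(x)$. So $X$ is generically transversal to $D$.

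The Lie derivative $L_X$ then lowers by one the order of any 2-form that has a zero or a pole along $D$. The form $\Omega=dx\wedge dp$ satisfies $L_X\Omega=\beta\Omega$, so it has neither. Along the other horizontal divisors $\Omega$ is holomorphic. Hence $K\cdot C\ge0$ on the resolved surface, which contradicts $K\cdot C=-2$. This case does not occur.
\end{proof}

This completes the proof of Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Systems that cannot be repaired}\label{sect no}

\begin{corollary}\label{cor}
A field with the quadratic part of \textup{(E5)} has a repair if and only if it is equivalent to \textup{(E4)} or \textup{(E5)}. In particular, for $\tau\ne0$ the system
\begin{equation}\label{diss}
\dot x=-2x^2+2xy+\tau x,\qquad \dot y=-y^2+2xy+\tau y
\end{equation}
has no integrable birational discretization, although all its solutions are meromorphic on $\bbC$.
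\end{corollary}

\begin{proof}
Such a field has three singular points on $L_\infty$, with exponents $2,3,6$. The families (E3), (R2), (R4) and (R5) never have exactly three. When there are three, the exponents are $(3,3,3)$ in (E1), $(2,4,4)$ in (E2) and $(2,2,\infty)$ in (R3). In (R1) one of them is 1 or the point is nilpotent. Only (E4) and (E5) remain.

Both of these have a polynomial integral. System \eqref{diss} has none, because the origin is a node. Its solutions are $e^{\tau t}\bx_0(e^{\tau t}/\tau)$, where $\bx_0$ is a solution of the homogeneous system, and $\bx_0$ is elliptic or rational.
\end{proof}

The theorem also settles the question for the quadratic isochronous centers considered in \cite{MP}. The system $\dot x=-y+x^2-y^2$, $\dot y=x+2xy$ belongs to (R1), with the coordinate $x+iy$. The system $\dot x=-y+x^2$, $\dot y=x+xy$ belongs to (R2). The system $\dot x=-y-\frac43x^2$, $\dot y=x-\frac{16}3xy$ becomes (R5) in the coordinates $\frac83(x,-y)$. So these three have repairs. The fourth center is
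\[
\dot x=-y+\tfrac{16}3x^2-\tfrac43y^2,\qquad \dot y=x+\tfrac83xy .
\]
Its exponents are $\frac12,-2,-2$. By Lemma \ref{local} there can be no horizontal divisor at infinity, so (c) fails. This center has no integrable birational discretization.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

In the plane, the repairs found in \cite{PSZ,SST} are instances of a general rule. An integrable birational discretization forces the vector field to be of elliptic or Riccati type. For quadratic fields this is the only obstruction, and whenever it is absent a map of the form \eqref{Kahan} with adjusted coefficients is integrable. Allowing maps of higher degree gains no further vector fields.

We have not classified the different repairs of a given field, and the theorem says nothing about integrability at isolated values of $\epsilon$. The proof of necessity rests on the classification of zero entropy birational maps of surfaces, so higher dimensions will need a different argument.

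\end{document}
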